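\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}
\allowdisplaybreaks

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\BMO}{\operatorname{BMO}}
\newcommand{\dive}{\operatorname{div}}

\title[The 2D Boussinesq System with Large Variations of the Viscosity]{Global Regularity for the 2D Boussinesq System with Critical Thermal Diffusion and Large Variations of the Viscosity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that smooth solutions of the 2D Boussinesq system with temperature-dependent viscosity and thermal diffusion $(-\Delta)^{1/2}$ exist for all time, for data of any size and any smooth positive viscosity law. This removes the assumption, made by Abidi and Zhang and in later work, that the viscosity is close to a constant. The result also covers all subcritical fractional diffusions, and a range of supercritical ones which depends only on the ratio of the extreme viscosities. The main step is an a priori bound on the velocity, obtained from a family of truncated energies, which requires no continuity of the viscosity. De Giorgi regularization, a Littlewood-Paley bootstrap and a Beale-Kato-Majda argument then give smoothness.
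\end{abstract}

\maketitle

\section{Introduction}

We study the following Boussinesq system for a velocity $u:[0,\infty)\times\R^2\to\R^2$, a pressure $P$, and a temperature $\theta$:
\[
\left\{
\begin{array}{l}
\partial_t\theta+u\cdot\nabla\theta+\Lambda^\alpha\theta=0\\[2pt]
\partial_t u+u\cdot\nabla u-\dive\big(2\mu(\theta)Du\big)+\nabla P=\theta e_2,\qquad \dive u=0\\[2pt]
(u,\theta)|_{t=0}=(u_0,\theta_0).
\end{array}
\right.
\tag{B}
\]
Here $e_2=(0,1)$, $0<\alpha<2$, and
$$\Lambda=(-\Delta)^{\frac12},\qquad Du=\tfrac12\big(\nabla u+(\nabla u)^T\big).$$
The viscosity law $\mu:\R\to(0,\infty)$ is a smooth function. We measure its variation on the initial temperature by
$$\mu_*=\inf_{\R^2}\mu(\theta_0),\qquad \mu^*=\sup_{\R^2}\mu(\theta_0),\qquad K=\frac{\mu^*}{\mu_*}.$$
The exponent $\alpha=1$, for which diffusion and transport have the same order, is called critical.

The Boussinesq system describes flows driven by buoyancy. In many liquids the viscosity changes by a large factor over the temperature range of the flow, so large values of $K$ are the relevant ones. For constant viscosity, Chae \cite{Ch} and Hou and Li \cite{HL} proved global regularity even without thermal diffusion. For fractional dissipation with constant coefficients we refer to Hmidi, Keraani, and Rousset \cite{HKR} and to the recent papers \cite{SWXY,LWXY}. When the viscosity depends on the temperature, the velocity can only be as regular as the temperature allows. With the full Laplacian in the temperature equation, global regularity was proved by Wang and Zhang \cite{WZ}, and in bounded domains by Sun and Zhang \cite{SZ}.

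Abidi and Zhang \cite{AZ} proved global well-posedness in the critical case $\alpha=1$, under the assumption that $\mu$ is sufficiently close to a positive constant in $L^\infty$. Under the same assumption, Zhai, Dong, and Chen \cite{ZDC} treated a supercritical range, and Dong, Ye, and Zhai \cite{DYZ} treated every $\alpha>0$. For general $\mu$, the last paper gives a conditional regularity criterion. This smallness assumption goes back to the work of Desjardins \cite{De} on fluids with a transported viscosity. In that setting, Liao and Zimmermann \cite{LZ} allow large variations of the viscosity under a smallness condition on the data. To our knowledge, global regularity for $(\mathrm{B})$ with large data and large $K$ has remained open for $\alpha\le1$.

We settle the critical case, and a supercritical range as well. Call $p\in(2,\infty)$ \emph{admissible for $K$} if the stationary Stokes system satisfies the $L^p$ gradient estimate for all measurable viscosities with values in $[1,K]$ (see Definition \ref{admissible}). Every $K$ has an admissible exponent, and every $p$ is admissible once $K$ is close enough to $1$.

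\begin{theorem}\label{main}
Let $\mu$ be smooth and positive, let $s\ge3$ be an integer, and let $u_0,\theta_0\in H^s(\R^2)$ with $\dive u_0=0$. Assume that either
\begin{enumerate}
\item $1\le\alpha<2$, or
\item $\frac2p\le\alpha<1$ for some $p$ which is admissible for $K$.
\end{enumerate}
Then $(\mathrm{B})$ has a unique solution $(u,\theta)\in C([0,\infty);H^s(\R^2))$. Its norm on $[0,T]$ is bounded in terms of $T$, $\alpha$, $\mu$, $K$, $s$, and $\|(u_0,\theta_0)\|_{H^s}$. If the data lie in every $H^s$, the solution is $C^\infty$ on $[0,\infty)\times\R^2$.
\end{theorem}

Case (1) has no smallness condition of any kind. Case (2) is nonempty for every $K$, and as $K\to1$ it recovers, for smooth data, the global regularity results of \cite{ZDC,DYZ}. The case of small $\alpha$ and large $K$ is not covered.

The plan of the proof comes from the work of Novack and Vasseur \cite{NV} on the 3D quasi-geostrophic system. There, one component of a coupled system solves a critical drift-diffusion equation. Its drift is bounded in $\BMO$ by a priori information alone, so the De Giorgi method of Caffarelli and Vasseur \cite{CV} makes it H\"older continuous. This gain is then iterated until a logarithmic inequality of Beale-Kato-Majda type \cite{BKM} closes the estimates.

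For $(\mathrm{B})$ the difficulty lies in the bound on the drift. Write $m=\mu(\theta)$, and let a dot denote $\partial_t+u\cdot\nabla$. Testing the momentum equation with $\dot u$, as in Hoff \cite{Ho}, gives
$$\frac{d}{dt}\int_{\R^2}2m|Du|^2+\|\dot u\|_{L^2}^2\le C\big(\|\nabla u\|_{L^2}+\|\dot m\|_{L^2}\big)\|\nabla u\|_{L^4}^2+\|\theta\|_{L^2}^2 .$$
To close this inequality one needs the $L^4$ estimate for the Stokes system, and this is where smallness is normally used. For large $K$, the argument of Meyers \cite{Me} gives only $L^{2+\epsilon}$.

We therefore replace the energy above by its Moreau envelope (see Brezis \cite{Br}), and we modify the integrand so that the viscosity tends to the constant $\mu^*$ at strain rates far above a level $L$. The modified integrand is regular at infinity, in the spirit of Chipot and Evans \cite{CE}. Its minimizers obey an $L^4$ estimate for every $K$, at the cost of a factor $L$. The $L^{2+\epsilon}$ estimate shows that the modification changes the energy only by $O(L^{-\epsilon})$. Balancing these errors on dyadic time intervals bounds $u$ in $L^\infty(H^1)\subset L^\infty(\BMO)$. A second use of the same energies bounds $\nabla u$ in $L^\infty(L^p)$ for every admissible $p$. This use of truncated energies is the new ingredient of the paper.

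Section 2 collects notation, known results, and the basic a priori estimates. In Section 3 we bound the drift and deduce that $\theta$ is H\"older continuous. Section 4 raises this to a Lipschitz bound, and Section 5 propagates the Sobolev norms. Three of the preliminary estimates are proved in the appendix.

\section{Notation and Preliminaries}

All function spaces are over $\R^2$. We write $\|\cdot\|_q$ for the $L^q$ norm and $\langle\cdot,\cdot\rangle$ for the $L^2$ inner product. For $0<r<1$, $C^r$ is the inhomogeneous H\"older space, and $\|\cdot\|_{C^0}=\|\cdot\|_\infty$. The subscript $\sigma$ marks spaces of divergence-free fields, and $\PP$ is the Leray projection. For $w\in H^2_\sigma$ we have $\|\nabla w\|_2^2=2\|Dw\|_2^2$, and Korn's inequality $\|\nabla w\|_q\le C(q)\|Dw\|_q$ holds for $2\le q<\infty$. The Littlewood-Paley projections onto frequencies of size $2^k$ are $\Delta_kf=\varphi_k*f$, where $\varphi_k(x)=2^{2k}\varphi(2^kx)$. We use Bernstein's inequalities and the dyadic description of $C^r$ freely (see \cite{BCD}).

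Let $\Pi$ be the Fourier multiplier on matrix fields given by
$$\widehat{\Pi S}(\xi)=\big(e(\xi):\hat S(\xi)\big)\,e(\xi),\qquad e(\xi)=\frac{\xi\otimes\xi^\perp+\xi^\perp\otimes\xi}{\sqrt2\,|\xi|^2}.$$
It is an orthogonal projection in $L^2$, it is bounded on $L^q$ for $1<q<\infty$, and $\Pi Dw=Dw$ for $w\in H^1_\sigma$. If $S\in H^1$ is symmetric, Plancherel's theorem gives $\|\nabla\Pi S\|_2=\sqrt2\,\|\PP\dive S\|_2$. By the Gagliardo-Nirenberg inequality,
\begin{equation}\label{GN}
\|\Pi S\|_q\le C(q)\,\|S\|_2^{\frac2q}\,\|\PP\dive S\|_2^{1-\frac2q},\qquad 2\le q<\infty.
\end{equation}

For symmetric $F$, the Stokes system $-\dive(2mDw)+\nabla\pi=\dive F$ reads $2\Pi(mDw)=-\Pi F$. Its $L^p$ estimate can therefore be stated as follows.

\begin{definition}\label{admissible}
An exponent $p\in(2,\infty)$ is admissible for $K\ge1$ if there is a constant $C$ such that
$$\|Dw\|_p\le C\,\|\Pi(mDw)\|_p$$
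for all $w\in H^2_\sigma$ and all measurable $m:\R^2\to[1,K]$.
\end{definition}

The next statement is the Stokes version of the theorem of Meyers \cite{Me}. Its short proof is in the appendix.

\begin{prop}\label{meyers}
If $\frac{K-1}{K+1}\|\Pi\|_{L^p\to L^p}<1$, then $p$ is admissible for $K$. In particular, every $K$ has an admissible exponent, and every $p\in(2,\infty)$ is admissible for all $K$ sufficiently close to $1$.
\end{prop}

We need three facts about the linear equation
\begin{equation}\label{scalar}
\partial_t\theta+u\cdot\nabla\theta+\Lambda^\alpha\theta=0,\qquad \dive u=0.
\end{equation}
In each of them, $u$ and $\theta$ belong to $C([0,T];H^3)$. The first is the De Giorgi regularization theorem. For $\alpha=1$ it is due to Caffarelli and Vasseur \cite{CV}; see also \cite[Section 3]{NV}. For $\alpha<1$ it is due to Constantin and Wu \cite{CW}, and Silvestre \cite{Si} gave a different proof.

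\begin{prop}\label{degiorgi}
Let $0<\alpha\le1$. Put $X=\BMO$ if $\alpha=1$ and $X=C^{1-\alpha}$ if $\alpha<1$. Suppose that $\theta$ solves \eqref{scalar} and that
$$\|u(t)\|_2+\|u(t)\|_X+\|\theta(t)\|_2+\|\theta(t)\|_\infty\le M\qquad\text{on }[0,T].$$
For each $t_1>0$ there are $r\in(0,1)$ and $C$, depending only on $\alpha$, $M$, and $t_1$, such that $\|\theta(t)\|_{C^r}\le C$ for $t_1\le t\le T$.
\end{prop}

The second is a smoothing estimate of a kind used in \cite{CW2,HKR}.

\begin{prop}\label{smoothing}
Let $0<\alpha<2$, $2\le q<\infty$, and $0\le r<1$. There are $c,C>0$, depending only on these numbers, such that solutions of \eqref{scalar} satisfy, for $k\ge0$,
$$\|\Delta_k\theta(t)\|_q\le\|\Delta_k\theta(0)\|_q+C2^{-kr}\int_0^te^{-c2^{k\alpha}(t-t')}\|\nabla u(t')\|_q\|\theta(t')\|_{C^r}\,dt'.$$
\end{prop}

The third controls the material derivative of $\theta$. Fix a smooth radial function $0\le\chi\le1$ which equals $1$ on $B_1$ and is supported in $B_2$. For $0<R\le1$ put
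$$k_R(h)=\frac{\chi(h/R)}{|h|^{2+\alpha}},\qquad F_R(t)=\iint k_R(x-y)\,|\theta(t,x)-\theta(t,y)|^2\,dx\,dy.$$

\begin{prop}\label{material}
Let $0<\alpha<2$. For $0\le b\le2-\alpha$ we have $F_R\le CR^b\|\Lambda^{\frac{\alpha+b}2}\theta\|_2^2$, and solutions of \eqref{scalar} satisfy
$$\frac{d}{dt}F_R+c\|\Lambda^\alpha\theta\|_2^2\le C\|\theta\|_\infty^2\|\nabla u\|_2^2+C\int_{|\xi|\le1/R}|\xi|^{2\alpha}|\hat\theta|^2\,d\xi.$$
The constants $c,C>0$ depend only on $\alpha$.
\end{prop}

Propositions \ref{smoothing} and \ref{material} are proved in the appendix. In the last section we use the calculus inequalities of Klainerman and Majda \cite{KM} and the logarithmic inequality of Brezis and Gallouet \cite{BG}.

\begin{prop}\label{calculus}
Let $s\ge1$ be an integer and $|\beta|\le s$. Then
\begin{enumerate}
\item $\|\partial^\beta(fg)-f\partial^\beta g\|_2\le C\big(\|\nabla f\|_\infty\|g\|_{H^{s-1}}+\|g\|_\infty\|\nabla f\|_{H^{s-1}}\big)$,
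\item $\|\nabla(\mu(f))\|_{H^{s-1}}\le C(\mu,\|f\|_\infty)\|f\|_{H^s}$,
\item $\|g\|_\infty^2\le C\big(1+\|g\|_{H^1}^2\big)\log\big(e+\|g\|_{H^2}\big)$.
\end{enumerate}
\end{prop}

Local existence follows from the standard energy method (see \cite[Chapter 3]{MB}); the estimate it requires is \eqref{Hs} below.

\begin{prop}\label{local}
Let $s\ge3$ be an integer, and let $u_0\in H^s_\sigma$ and $\theta_0\in H^s$. There is a time $\bar T>0$ such that $(\mathrm{B})$ has a solution $(u,\theta)\in C([0,\bar T];H^s)$ with $u\in L^2([0,\bar T];H^{s+1})$. Both $\bar T$ and the bound on the solution depend only on $\alpha$, $\mu$, $s$, and an upper bound for $\|(u_0,\theta_0)\|_{H^s}$.
\end{prop}

From now on, the hypotheses of Theorem \ref{main} are in force, and $(u,\theta)$ is a solution in this class on some interval $[0,T]$. We fix an admissible exponent $p$, with $\alpha\ge\frac2p$. Constants $C$ may depend on $\alpha$, $\mu$, $K$, $p$, $s$, the norm $\|(u_0,\theta_0)\|_{H^s}$, and an upper bound for $T$. They depend on the solution in no other way. We put
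$$m=\mu(\theta),\qquad \dot m=\partial_tm+u\cdot\nabla m=-\mu'(\theta)\Lambda^\alpha\theta,\qquad G(t)=1+\|\nabla u(t)\|_2+\|\dot m(t)\|_2.$$
Since $s\ge3$ and $\alpha<2$, the functions $u$ and $m$ are Lipschitz in $x$, and $u\in C^1([0,T];L^2)$, $m\in C^1([0,T];L^\infty)$. These facts serve only to justify computations.

\begin{prop}\label{apriori}
For all $t\in[0,T]$:
\begin{enumerate}
\item $\|\theta(t)\|_2+\|\theta(t)\|_\infty\le C$ and $\mu_*\le m\le\mu^*$.
\item $\|u(t)\|_2^2+\int_0^T\|\nabla u\|_2^2\,dt\le C$.
\item $\int_0^TG^2\,dt\le C$.
\end{enumerate}
\end{prop}

\begin{proof}
The $L^2$ norm of $\theta$ is nonincreasing, and $\inf\theta_0\le\theta\le\sup\theta_0$ by the maximum principle \cite{CC}. Since $\theta_0$ is continuous, this gives (1). Testing the momentum equation with $u$ gives
$$\frac12\frac{d}{dt}\|u\|_2^2+\mu_*\|\nabla u\|_2^2\le\|\theta_0\|_2\|u\|_2,$$
and (2) follows. For (3), integrate the inequality of Proposition \ref{material} with $R=1$ and use (1) and (2).
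\end{proof}

\section{H\"older Regularity of the Temperature}

The goal of this section is the following estimate.

\begin{lemma}[H\"older Estimate]\label{holder}
There are $r\in(0,1)$ and $C$, depending only on the quantities listed above, such that $\|\theta(t)\|_{C^r}\le C$ for all $t\in[0,T]$.
\end{lemma}

In view of Proposition \ref{degiorgi}, our task is to bound the drift. For each $t$, let $A=A(t)$ be the nonnegative self-adjoint operator on $L^2_\sigma$ associated with the form $\int2m(t)|Dw|^2$ on $H^1_\sigma$. Since $m(t)$ is Lipschitz, its domain is $H^2_\sigma$, and
$$Aw=-\PP\dive(2mDw),\qquad \mu_*\|\nabla w\|_2^2\le\langle Aw,w\rangle\le\mu^*\|\nabla w\|_2^2.$$
Given $q\in(2,\infty)$, we say that $(M_q)$ holds if
\begin{equation}\tag{$M_q$}
\|\nabla w\|_q\le C\,\|\nabla w\|_2^{\frac2q}\big(\|\nabla w\|_2+\|A(t)w\|_2\big)^{1-\frac2q}\quad\text{for all }w\in H^2_\sigma,\ t\in[0,T].
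\end{equation}
By Definition \ref{admissible} and \eqref{GN}, $(M_p)$ holds.

For $\lambda>0$, write $\|w\|_{(\lambda)}^2=\int2m|Dw|^2+\lambda\|w\|_2^2$, and define
$$E=\langle Au,u\rangle,\qquad E_\lambda=\min_{w\in H^1_\sigma}\Big\{\int2m|Dw|^2+\lambda\|u-w\|_2^2\Big\},\qquad N_\lambda=E-E_\lambda.$$
All three are functions of time. The minimum is attained at $v_\lambda=\lambda(\lambda+A)^{-1}u$. Thus
\begin{equation}\label{resolvent}
Av_\lambda=\lambda(u-v_\lambda),\qquad (\lambda+A)(u-v_\lambda)=Au,
\end{equation}
and the spectral theorem gives
\begin{equation}\label{spectral}
E_\lambda=\Big\langle\frac{\lambda A}{\lambda+A}u,u\Big\rangle,\qquad N_\lambda=\Big\langle\frac{A^2}{\lambda+A}u,u\Big\rangle=\|u-v_\lambda\|_{(\lambda)}^2.
\end{equation}
One may think of $E_\lambda$ and $N_\lambda$ as the parts of $E$ carried by the spectrum of $A$ below and above $\lambda$.

We now truncate. For $L>0$ and a symmetric matrix $\xi$, put
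$$W(m,\xi)=2m|\xi|^2+2(\mu^*-m)(|\xi|-L)_+^2,$$
and define
\begin{equation}\label{truncated}
E^L_\lambda=\min_{w\in H^1_\sigma}\Big\{\int W(m,Dw)+\lambda\|u-w\|_2^2\Big\},\qquad \rho^L_\lambda=E^L_\lambda-E_\lambda.
\end{equation}
Let $T_L\xi=\min\{1,L/|\xi|\}\,\xi$. The stress associated with $W$ is
\begin{equation}\label{stress}
S(m,\xi)=\tfrac12\partial_\xi W=2m\xi+2(\mu^*-m)(\xi-T_L\xi)=2\mu^*\xi-2(\mu^*-m)T_L\xi.
\end{equation}
The first expression shows that $S$ is Lipschitz in $\xi$ and strongly monotone with constant $2\mu_*$. The second shows that it differs by a bounded term from a stress with constant viscosity. We also have
$$2m|\xi|^2\le W\le2\mu^*|\xi|^2,\qquad |S|\le2\mu^*|\xi|,\qquad |\partial_mS|\le2|\xi|,\qquad |\partial_mW|\le2|\xi|^2.$$

\begin{prop}\label{minimizer}
The minimum in \eqref{truncated} is attained at a unique $v=v^L_\lambda$, and $v\in H^2_\sigma$. With $\rho=\rho^L_\lambda$, and with constants independent of $\lambda$ and $L$:
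\begin{enumerate}
\item $\|v-v_\lambda\|_{(\lambda)}^2\le\rho\le CL^{2-q}\|\nabla v_\lambda\|_q^q$ for every $q\in[2,\infty)$.
\item $\|\nabla v\|_2^2+\lambda\|u-v\|_2^2\le CE_\lambda$, and $\lambda^{\frac12}\|u-v\|_2\le N_\lambda^{\frac12}+\rho^{\frac12}$.
\item $\|\nabla v\|_4^2\le CE_\lambda^{\frac12}\big(L+\lambda\|u-v\|_2\big)$.
\end{enumerate}
\end{prop}

\begin{proof}
The functional is continuous and uniformly convex on $H^1_\sigma$, so it has a unique minimizer. Writing $S=S(m,Dv)$, the Euler-Lagrange equation is
\begin{equation}\label{EL}
-\PP\dive S=\lambda(u-v).
\end{equation}
Let $\delta_hv=v(\cdot+h)-v$. We apply $\delta_h$ to \eqref{EL} and test with $\delta_hv$. Monotonicity gives
$$\mu_*\|\nabla\delta_hv\|_2^2\le C|h|\,\|\nabla m\|_\infty\|\nabla v\|_2\|\nabla\delta_hv\|_2+\lambda\|\delta_hu\|_2\|\delta_hv\|_2,$$
so $v\in H^2$. This bound will not be used quantitatively.

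Let $J$ and $J^L$ be the functionals which define $E_\lambda$ and $E_\lambda^L$, so that $J\le J^L\le KJ$. Since $J$ is quadratic,
$$\|v-v_\lambda\|^2_{(\lambda)}=J(v)-J(v_\lambda)\le J^L(v)-J(v_\lambda)=\rho.$$
Moreover,
$$\rho\le J^L(v_\lambda)-J(v_\lambda)\le2\mu^*\int(|Dv_\lambda|-L)_+^2\le 2\mu^*L^{2-q}\|Dv_\lambda\|_q^q.$$
This proves (1). The first part of (2) follows from $E^L_\lambda\le KE_\lambda$, and the second from (1) and \eqref{spectral}.

For (3), apply $\Pi$ to the last expression in \eqref{stress}:
$$2\mu^*Dv=\Pi S+2\,\Pi\big((\mu^*-m)T_LDv\big).$$
By \eqref{GN} and \eqref{EL}, $\|\Pi S\|_4^2\le C\lambda\|\nabla v\|_2\|u-v\|_2$. Also $\|T_LDv\|_4^2\le L\|Dv\|_2$. Korn's inequality and (2) now give (3).
\end{proof}

If $A$ were independent of time and $\partial_tu=-Au$, we would have $\partial_tE_\lambda=-2\lambda N_\lambda$. The truncated energy satisfies this identity up to errors which involve no spatial derivative of $m$.

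\begin{lemma}[Approximate Energy Identity]\label{identity}
For fixed $L$, the function $E^L_\lambda(t)$ is $C^1$ in $(t,\lambda)$. With $v=v^L_\lambda$ and $\rho=\rho^L_\lambda$, we have $\partial_\lambda E^L_\lambda=\|u-v\|_2^2$, and for every $\eta\in(0,1)$,
$$\big|\partial_tE^L_\lambda+2\lambda N_\lambda\big|\le\eta\lambda N_\lambda+\frac C\eta(1+\lambda\rho)+CG\,E_\lambda^{\frac12}\big(L+\lambda\|u-v\|_2\big).$$
The constant $C$ is independent of $\lambda$, $L$, and $\eta$.
\end{lemma}

\begin{proof}
Write $z=(t,\lambda)$ and denote the functional in \eqref{truncated} by $J^L(z,w)$. It is differentiable in $z$, and $\nabla_zJ^L$ is jointly continuous in $z$ and $w\in H^1_\sigma$. By uniform convexity, the minimizer $v(z)$ is continuous in $H^1_\sigma$. The inequalities
$$J^L(z',v(z'))-J^L(z,v(z'))\le E^L(z')-E^L(z)\le J^L(z',v(z))-J^L(z,v(z))$$
then show that $E^L$ is $C^1$, with gradient $\nabla_zJ^L(z,v(z))$. This gives the formula for $\partial_\lambda E^L_\lambda$, and also
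$$\partial_tE^L_\lambda=\int\partial_mW\,\partial_tm+2\lambda\langle u-v,\partial_tu\rangle.$$
Since $u-v$ is divergence free, the equations give $\partial_tE^L_\lambda=I+II+III+IV$, where
\begin{align*}
I&=-\int\partial_mW\,u\cdot\nabla m-2\lambda\langle u-v,u\cdot\nabla u\rangle, & II&=\int\partial_mW\,\dot m,\\
III&=-2\lambda\langle u-v,Au\rangle, & IV&=2\lambda\langle u-v,\theta e_2\rangle.
\end{align*}

We begin with $I$, in which the highest order terms cancel. The function $W(m,Dv)$ lies in $W^{1,1}$, so $\int u\cdot\nabla\big(W(m,Dv)\big)=0$. That is,
\begin{equation}\label{cancel1}
-\int\partial_mW\,u\cdot\nabla m=2\int S:(u\cdot\nabla Dv).
\end{equation}
Next, $\langle u-v,u\cdot\nabla(u-v)\rangle=0$, so $u\cdot\nabla u$ may be replaced in $I$ by $u\cdot\nabla v\in H^1$. Equation \eqref{EL} says that $\lambda(u-v)=-\dive S+\nabla\pi$, with $\pi=\Delta^{-1}\dive\dive S$. Integrating by parts and using $\dive v=0$,
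\begin{equation}\label{cancel2}
-2\lambda\langle u-v,u\cdot\nabla v\rangle=-2\int S:(u\cdot\nabla Dv)-2\int(S_{ij}-\pi\delta_{ij})\,\partial_ju_k\,\partial_kv_i,
\end{equation}
with summation over repeated indices. We add \eqref{cancel1} and \eqref{cancel2} and use $\|\pi\|_4\le C\|S\|_4\le C\|\nabla v\|_4$. This yields $|I|\le C\|\nabla u\|_2\|\nabla v\|_4^2$. Since $|II|\le2\|\dot m\|_2\|\nabla v\|_4^2$, part (3) of Proposition \ref{minimizer} gives
$$|I|+|II|\le CG\,E_\lambda^{\frac12}\big(L+\lambda\|u-v\|_2\big).$$

For $III$, we use \eqref{resolvent} and \eqref{spectral} to write
$$\langle u-v,Au\rangle=N_\lambda+\big\langle v_\lambda-v,(\lambda+A)(u-v_\lambda)\big\rangle.$$
The Cauchy-Schwarz inequality for $\|\cdot\|_{(\lambda)}$ and part (1) of Proposition \ref{minimizer} give
$$|III+2\lambda N_\lambda|\le2\lambda(\rho N_\lambda)^{\frac12}\le\frac\eta2\lambda N_\lambda+\frac2\eta\lambda\rho.$$
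Finally, part (2) of the same proposition gives
$$|IV|\le2\lambda^{\frac12}\big(N_\lambda^{\frac12}+\rho^{\frac12}\big)\|\theta\|_2\le\frac\eta2\lambda N_\lambda+\lambda\rho+\frac C\eta.$$
Adding these estimates proves the lemma.
\end{proof}

We will twice use the following observation. If $f\ge0$ satisfies $\int_If^2\le C(\epsilon)|I|^{1-\epsilon}$ for all intervals $I\subset[0,T]$ and all $\epsilon\in(0,1)$, then
\begin{equation}\label{duhamel}
\int_0^te^{-\omega(t-t')}f(t')\,dt'\le C(\epsilon)\,\omega^{-1+\epsilon}\qquad\text{for all }\omega>0,\ \epsilon\in(0,\tfrac12).
\end{equation}
To see this, cut $[0,t]$ into intervals of length at most $1/\omega$, starting from $t$, and apply the Cauchy-Schwarz inequality on each.

\begin{lemma}[$H^1$ Bound on the Drift]\label{H1}
We have $\|\nabla u(t)\|_2\le C$ on $[0,T]$. Moreover, for every $\epsilon\in(0,1)$ and every interval $I\subset[0,T]$,
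\begin{equation}\label{morrey}
\int_IG^2\,dt\le C(\epsilon)|I|^{1-\epsilon}.
\end{equation}
\end{lemma}

\begin{proof}
\emph{Step 1: an almost monotone quantity.} Fix $t_0\in(0,T]$. For $0\le t<t_0$ put
$$\lambda(t)=\frac1{t_0-t},\qquad Y(t)=1+E_{\lambda(t)}(t)+\frac12\int_0^t\lambda(t')N_{\lambda(t')}(t')\,dt'.$$
For $j\ge0$ let
$$\tau_j=2^{-j}t_0,\qquad I_j=[t_0-\tau_j,\,t_0-\tau_{j+1}],\qquad g_j=\tau_j^{-\frac12}\int_{I_j}G\,dt.$$
By Proposition \ref{apriori}, $\sum_jg_j^2\le\int_0^TG^2\le C$. With $\kappa=\frac{p-2}{p-1}\in(0,1)$, we claim that
\begin{equation}\label{product}
\frac1{\tau_j}\int_{I_j}E\,dt\le3\sup_{I_j}Y\le C\exp\Big(C\sum_{i=0}^jg_i^\kappa\Big).
\end{equation}
The first inequality holds because $E=E_\lambda+N_\lambda$ and $\tau_j^{-1}\le\lambda(t)\le2\tau_j^{-1}$ on $I_j$.

For the second, note that $\lambda'=\lambda^2$ and that, by Proposition \ref{minimizer},
$$\lambda^2\|u-v\|_2^2\le\lambda\big(\tfrac54N_\lambda+5\rho\big),\qquad \lambda\|u-v\|_2\le C(\lambda E_\lambda)^{\frac12}.$$
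For any fixed $L$, Lemma \ref{identity} with $\eta=\frac14$ therefore gives
\begin{equation}\label{monotone}
\frac{d}{dt}\Big(E^L_{\lambda(t)}(t)\Big)+\frac12\lambda N_\lambda\le C(1+\lambda\rho)+CG\,E_\lambda^{\frac12}\big(L+(\lambda E_\lambda)^{\frac12}\big).
\end{equation}
Consider an interval $[t_1,t_2]\subset I_j$ of positive length for which
$$g:=\tau_j^{-\frac12}\int_{t_1}^{t_2}G\,dt\le1,$$
and choose
$$M=\sup_{[t_1,t_2]}Y,\qquad B=g^{-\frac1{p-1}}\ge1,\qquad L=B\Big(\frac M{\tau_j}\Big)^{\frac12}.$$
On this interval $\|\nabla v_\lambda\|_2^2\le CM$ and $\|Av_\lambda\|_2^2=\lambda^2\|u-v_\lambda\|_2^2\le\lambda M$. Since $\lambda\ge1/T$, property $(M_p)$ gives $\|\nabla v_\lambda\|_p\le C\lambda^{\frac12-\frac1p}M^{\frac12}$. Part (1) of Proposition \ref{minimizer} then yields
$$0\le\rho\le CB^{2-p}M.$$
We integrate \eqref{monotone} from $t_1$ to $t\le t_2$. Since $\int_{I_j}\lambda\,dt=\log2$ and $t_2-t_1\le\tau_j^{1/2}g$, we obtain
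$$Y(t)\le Y(t_1)+C\big(B^{2-p}+Bg\big)M=Y(t_1)+C_1g^\kappa M.$$
Fix $g_*\in(0,1]$ with $C_1g_*^\kappa\le\frac12$. If $g\le g_*$, taking the supremum in $t$ gives
$$M\le(1+2C_1g^\kappa)Y(t_1).$$
When $g_j\le g_*$, we apply this to $I_j$ itself. Otherwise we cut $I_j$ into at most $1+g_j/g_*\le C$ intervals with $g\le g_*$, and on each of them $Y$ at most doubles. In both cases
$$\sup_{I_j}Y\le e^{Cg_j^\kappa}\,Y(t_0-\tau_j).$$
As $Y(0)\le1+E(0)\le C$, the claim \eqref{product} follows by induction.

\emph{Step 2: a bound with a small loss.} H\"older's inequality gives
$$\sum_{i=0}^jg_i^\kappa\le(j+1)^{1-\frac\kappa2}\Big(\sum_ig_i^2\Big)^{\frac\kappa2}\le C(j+1)^{1-\frac\kappa2}.$$
This is sublinear in $j$, so \eqref{product} implies $\int_{I_j}E\le C(\epsilon)2^{\epsilon j}\tau_j\le C(\epsilon)\tau_j^{1-\epsilon}$ for every $\epsilon\in(0,1)$. Given an interval $I\subset[0,T]$, we take $t_0$ to be its right endpoint and sum over those $I_j$ which meet it. The result is
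\begin{equation}\label{morreyu}
\int_I\|\nabla u\|_2^2\,dt\le C(\epsilon)|I|^{1-\epsilon}.
\end{equation}

\emph{Step 3: the same bound for $\dot m$.} By Proposition \ref{smoothing} with $q=2$ and $r=0$, together with \eqref{morreyu} and \eqref{duhamel}, we have $\|\Delta_k\theta(t)\|_2\le C(\epsilon)2^{-k\alpha(1-\epsilon)}$ for $k\ge0$. Hence $\|\theta(t)\|_{H^{\alpha-\epsilon}}\le C(\epsilon)$ for every $\epsilon\in(0,\alpha)$. Let $b=\min\{\frac\alpha2,2-\alpha\}$, so that $\frac{\alpha+b}2<\alpha$. Proposition \ref{material} gives $F_R\le CR^b$ and, after integration over $I$,
$$\int_I\|\Lambda^\alpha\theta\|_2^2\,dt\le CR^b+C(\epsilon)|I|^{1-\epsilon}+C(\epsilon)|I|R^{-2\epsilon}.$$
If $|I|\le1$ we choose $R=|I|^{1/b}$. Since $\epsilon$ is arbitrarily small, this and \eqref{morreyu} prove \eqref{morrey}. For $|I|>1$, \eqref{morrey} is contained in Proposition \ref{apriori}.

\emph{Step 4: removing the loss.} By \eqref{morrey} with $\epsilon=\frac12$, we have $g_j\le C\tau_j^{1/4}$. So $\sum_jg_j^\kappa\le C$, and \eqref{product} bounds the averages of $E$ over the $I_j$ uniformly in $j$. Since $E$ is continuous in time, $E(t_0)\le C$.
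\end{proof}

Since $H^1\subset\BMO$, Lemma \ref{H1} is the bound on the drift needed in the critical case. The next lemma shows that any higher integrability enjoyed by the stationary problem passes to $u$, uniformly in time. We use it both for $\alpha<1$ and in the bootstrap.

\begin{lemma}[Higher Integrability]\label{higher}
Let $2<q<\infty$ and suppose that $(M_q)$ holds. Then $\|\nabla u(t)\|_q\le C$ on $[0,T]$, where $C$ now depends also on $q$ and on the constant in $(M_q)$.
\end{lemma}

\begin{proof}
Put $\gamma=1-\frac2q$. For $\nu\ge0$, consider the statement
\begin{equation}\tag{$P_\nu$}
N_\lambda(t)\le C\lambda^{-\nu}\qquad\text{for all }\lambda>0,\ t\in[0,T].
\end{equation}
By Lemma \ref{H1}, $N_\lambda\le E\le C$. Therefore $(P_0)$ holds, $(P_\nu)$ only needs to be checked for $\lambda\ge1$, and $(P_\nu)$ implies $(P_{\nu'})$ for $0\le\nu'<\nu$.

\emph{Step 1: consequences of $(P_\nu)$.} At a fixed time, decompose $u=\sum_{k\ge-1}u^{(k)}$, where $u^{(-1)}=\mathbf 1_{[0,1]}(A)u$ and $u^{(k)}=\mathbf 1_{(2^k,2^{k+1}]}(A)u$ for $k\ge0$. The series converges in the domain of $A$. By \eqref{spectral}, $\langle Au^{(k)},u^{(k)}\rangle\le2N_{2^k}$ for $k\ge0$. Thus $(M_q)$ and $(P_\nu)$ give, for every bounded Borel function $\phi$ and $k\ge0$,
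$$\|\nabla\phi(A)u^{(k)}\|_q\le C2^{\frac{k(\gamma-\nu)}2}\sup_{(2^k,2^{k+1}]}|\phi|,\qquad \|\nabla\phi(A)u^{(-1)}\|_q\le C\sup_{[0,1]}|\phi|.$$
If $\nu>\gamma$, we take $\phi=1$ and sum to obtain the conclusion of the lemma. If $\nu<\gamma$, we take $\phi(y)=\frac\lambda{\lambda+y}$ and obtain
\begin{equation}\label{vq}
\|\nabla v_\lambda\|_q\le C+C\sum_{k\ge0}2^{\frac{k(\gamma-\nu)}2}\min\{1,\lambda2^{-k}\}\le C\lambda^{\frac{\gamma-\nu}2},\qquad\lambda\ge1.
\end{equation}

It now suffices to find $\delta=\delta(q)>0$ such that $(P_\nu)$ implies $(P_{\nu+\delta})$ whenever $0\le\nu<\gamma$. Indeed, finitely many steps then lead to an exponent larger than $\gamma$; if some step lands exactly on $\gamma$, we lower the exponent by $\delta/2$ and take one more. So assume $(P_\nu)$ with $0\le\nu<\gamma$, and note that $1-\nu>\frac2q$.

\emph{Step 2: the energy near one point of the spectrum.} Fix $\lambda\ge1$ and set
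$$a=\frac1{4q},\qquad b=\frac a4\min\{1,q-2\},\qquad L=\lambda^{a+\frac{1-\nu}2},\qquad\eta=\frac13\lambda^{-b}.$$
Let $\ell\in\{\lambda,2\lambda\}$. Proposition \ref{minimizer}, \eqref{vq}, and $(P_\nu)$ give, uniformly in time,
\begin{equation}\label{errors}
\rho^L_\ell\le CL^{2-q}\lambda^{\frac{q(\gamma-\nu)}2}=C\lambda^{-\nu-a(q-2)}=:\bar\rho,\qquad \ell\,\|u-v^L_\ell\|_2\le C\lambda^{\frac{1-\nu}2}\le CL.
\end{equation}
Define
$$Z=E^L_{2\lambda}-E^L_\lambda,\qquad \Psi_\lambda=N_\lambda-N_{2\lambda}=\langle\psi(A)u,u\rangle,\qquad\psi(y)=\frac{\lambda y^2}{(\lambda+y)(2\lambda+y)}.$$
Since $\Psi_\lambda=E_{2\lambda}-E_\lambda$, we have $|Z-\Psi_\lambda|\le\bar\rho$. From \eqref{spectral} we compute
$$4\lambda N_{2\lambda}-2\lambda N_\lambda=2\langle A\psi(A)u,u\rangle,\qquad \lambda N_{2\lambda}\le\lambda N_\lambda=\langle(2\lambda+A)\psi(A)u,u\rangle.$$
We use the upper bound for $\partial_tE^L_{2\lambda}$ and the lower bound for $\partial_tE^L_\lambda$ from Lemma \ref{identity}. Together with \eqref{errors} and $E_\ell\le C$, they give
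$$Z'\le\big\langle\big(-2A+3\eta(2\lambda+A)\big)\psi(A)u,u\big\rangle+\frac C\eta(1+\lambda\bar\rho)+CLG.$$
Adding $\eta\lambda Z$ to both sides and using $\eta\le\frac13$,
$$Z'+\eta\lambda Z\le\big\langle(7\eta\lambda-A)\psi(A)u,u\big\rangle+\frac C\eta(1+\lambda\bar\rho)+CLG.$$
Only the spectrum below $\lambda_1=7\eta\lambda$ contributes positively to the first term on the right. For $0\le y\le\lambda_1$,
$$(\lambda_1-y)\psi(y)\le\frac{\lambda_1y^2}{2\lambda}\le\frac{\lambda_1^2}{\lambda}\cdot\frac{y^2}{\lambda_1+y}.$$
So that term is at most $\lambda_1^2\lambda^{-1}N_{\lambda_1}\le C\eta^{2-\nu}\lambda^{1-\nu}$. We arrive at
\begin{equation}\label{ode}
Z'+\eta\lambda Z\le C\eta^{2-\nu}\lambda^{1-\nu}+\frac C\eta(1+\lambda\bar\rho)+CLG.
\end{equation}

\emph{Step 3: the gain.} Initially, $\Psi_\lambda(0)\le N_\lambda(0)\le\lambda^{-1}\|A(0)u_0\|_2^2\le C\lambda^{-1}$. We integrate \eqref{ode}, and for the last term we use \eqref{morrey} and \eqref{duhamel} with $\epsilon=a$. This gives
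$$\Psi_\lambda(t)\le C\Big(\eta^{1-\nu}\lambda^{-\nu}+\eta^{-2}\lambda^{-1}+\eta^{-2}\bar\rho+L(\eta\lambda)^{-1+a}\Big).$$
Inserting the values of the parameters and using $1-\nu>\frac2q$,
$$\lambda^\nu\,\Psi_\lambda(t)\le C\Big(\lambda^{-\frac{2b}q}+\lambda^{2b-\frac2q}+\lambda^{2b-a(q-2)}+\lambda^{b+2a-\frac1q}\Big).$$
All four exponents are negative and depend only on $q$. Hence $\Psi_\lambda\le C\lambda^{-\nu-\delta}$ for all $\lambda\ge1$, with $\delta=\delta(q)\in(0,\gamma)$. Since $N_\lambda\to0$ as $\lambda\to\infty$, we have $N_\lambda=\sum_{k\ge0}\Psi_{2^k\lambda}$, and $(P_{\nu+\delta})$ follows.
\end{proof}

We can now return to the temperature.

\begin{proof}[Proof of Lemma \ref{holder}]
Suppose first that $\alpha\le1$. If $\alpha=1$, Lemma \ref{H1} and Proposition \ref{apriori} bound $u(t)$ in $H^1\subset L^2\cap\BMO$. If $\frac2p\le\alpha<1$, Lemma \ref{higher} with $q=p$ also bounds $u(t)$ in $W^{1,p}\subset C^{1-\frac2p}\subset C^{1-\alpha}$. In both cases Proposition \ref{degiorgi} gives the estimate for $t\ge\bar T$, where $\bar T$ is the time in Proposition \ref{local}. For $t\le\bar T$ it follows from that proposition, the uniqueness shown in Section 5, and Sobolev embedding.

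If $1<\alpha<2$, we use Lemma \ref{H1} and Proposition \ref{smoothing} with $q=2$ and $r=0$. They give $\|\Delta_k\theta\|_\infty\le C2^k\|\Delta_k\theta\|_2\le C2^{-k(\alpha-1)}$ for $k\ge0$, so $\theta(t)$ is bounded in $C^{\alpha-1}$.
\end{proof}

Let us make two remarks. First, Lemmas \ref{H1} and \ref{higher} did not use the condition $\alpha\ge\frac2p$. They hold for every $\alpha\in(0,2)$, and also for smooth solutions without thermal diffusion, where $\dot m=0$. Second, when $\alpha>\frac2p$ one may replace Proposition \ref{degiorgi} in the last proof by Lemma \ref{higher} and Proposition \ref{smoothing} with $q=p$. The De Giorgi theorem lets one work directly with a drift in the critical class.

\section{Bootstrapping}

Lemma \ref{holder} shows that the viscosity is H\"older continuous. This removes the restriction on the exponent in the Stokes estimate, which improves the drift, and the improved drift in turn improves the temperature.

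\begin{lemma}\label{allq}
For every $q\in(2,\infty)$, $\|\nabla u(t)\|_q\le C(q)$ on $[0,T]$.
\end{lemma}

\begin{proof}
By Lemma \ref{higher} it is enough to verify $(M_q)$. Let $w\in H^2_\sigma$. Since $\Pi Dw=Dw$,
$$mDw=\Pi(mDw)+[m,\Pi]Dw.$$
The operator $\Pi$ is the sum of a constant linear map and a singular integral whose kernel is bounded by $C|h|^{-2}$. By Lemma \ref{holder}, $\|m(t)\|_{C^r}\le C$. Therefore
$$\big|[m,\Pi]Dw\big|\le C\,\mathcal K*|Dw|,\qquad \mathcal K(h)=\min\{|h|^r,1\}\,|h|^{-2}.$$
We have $\mathcal K\in L^a$ for $1<a<\frac2{2-r}$. Taking $a$ close to $1$, Young's inequality gives $\|[m,\Pi]Dw\|_q\le C\|Dw\|_{q_1}$ for some $q_1\in(2,q)$. We interpolate $L^{q_1}$ between $L^2$ and $L^q$ and absorb the $L^q$ norm, which is finite because $w\in H^2$. Thus
$$\|Dw\|_q\le C\|\Pi(mDw)\|_q+C\|Dw\|_2.$$
Now $(M_q)$ follows from \eqref{GN} and Korn's inequality.
\end{proof}

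As in \cite[Section 4]{NV} and \cite{CW2}, the regularities of the drift and of the scalar add up in the transport term. This allows a fixed gain to be repeated.

\begin{theorem}\label{lipschitz}
For all $t\in[0,T]$, $\|u(t)\|_\infty+\|\nabla\theta(t)\|_\infty\le C$.
\end{theorem}

\begin{proof}
The bound on $u$ follows from Lemma \ref{allq} and the bound on $\|u\|_2$. Let $q=\frac4\alpha>2$, and suppose that $\|\theta(t)\|_{C^r}\le C$ on $[0,T]$ for some $r\in(0,1)$. Proposition \ref{smoothing} and Lemma \ref{allq} give
$$\|\Delta_k\theta(t)\|_q\le\|\Delta_k\theta_0\|_q+C2^{-k(r+\alpha)},\qquad k\ge0.$$
Since $\theta_0\in H^3$ and $\frac2q=\frac\alpha2$, Bernstein's inequality yields
$$\|\Delta_k\theta(t)\|_\infty\le C2^{-2k}+C2^{-k(r+\frac\alpha2)}.$$
So $\theta(t)$ is bounded in $C^{r'}$ for every $r'<1$ with $r'\le r+\frac\alpha2$. Starting from Lemma \ref{holder}, we reach an exponent $r>1-\frac\alpha2$ in finitely many steps. For this $r$, the last inequality gives $\sum_{k\ge0}2^k\|\Delta_k\theta(t)\|_\infty\le C$. The low frequencies of $\nabla\theta$ are controlled by $\|\theta\|_\infty$, so $\nabla\theta$ is bounded.
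\end{proof}

\section{Propagation of Regularity}

We have not bounded $\nabla u$ in $L^\infty$. However, a Lipschitz viscosity gives $\nabla u\in L^2([0,T];H^1)$, which misses the required bound only by a logarithm.

\begin{theorem}\label{full}
For all $t\in[0,T]$, $\|u(t)\|_{H^s}+\|\theta(t)\|_{H^s}\le C$.
\end{theorem}

\begin{proof}
Testing the momentum equation with $-\Delta u$ gives
$$\frac12\frac d{dt}\|\nabla u\|_2^2+\mu_*\|\nabla^2u\|_2^2\le C\Big(\big(\|\nabla m\|_\infty+\|u\|_\infty\big)\|\nabla u\|_2+\|\theta\|_2\Big)\|\nabla^2u\|_2.$$
By Theorem \ref{lipschitz} and Proposition \ref{apriori},
\begin{equation}\label{H2}
\int_0^T\|\nabla u\|_{H^1}^2\,dt\le C.
\end{equation}

For $|\beta|\le s$, the usual energy estimates read
\begin{align*}
\frac12\frac d{dt}\|\partial^\beta\theta\|_2^2&\le-\big\langle[\partial^\beta,u]\cdot\nabla\theta,\partial^\beta\theta\big\rangle,\\
\frac12\frac d{dt}\|\partial^\beta u\|_2^2+\mu_*\|\nabla\partial^\beta u\|_2^2&\le\big\langle\partial^\beta\theta\,e_2-[\partial^\beta,u]\cdot\nabla u,\partial^\beta u\big\rangle-2\big\langle[\partial^\beta,m]Du,D\partial^\beta u\big\rangle.
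\end{align*}
Put $X=e+\|u\|_{H^s}^2+\|\theta\|_{H^s}^2$. By parts (1) and (2) of Proposition \ref{calculus}, each of the three commutators has $L^2$ norm at most $C(\|\nabla u\|_\infty+\|\nabla\theta\|_\infty)X^{1/2}$. We absorb the factor $D\partial^\beta u$ and sum over $\beta$ to get
\begin{equation}\label{Hs}
X'+c\|\nabla u\|_{H^s}^2\le C\big(1+\|\nabla u\|_\infty^2+\|\nabla\theta\|_\infty^2\big)X.
\end{equation}
Theorem \ref{lipschitz} and part (3) of Proposition \ref{calculus} turn this into
$$X'\le C\big(1+\|\nabla u\|_{H^1}^2\big)X\log X.$$
Gronwall's inequality for $\log X$, combined with \eqref{H2}, bounds $X$ on $[0,T]$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
We first prove uniqueness, which uses none of the estimates above. Let $(u_1,\theta_1)$ and $(u_2,\theta_2)$ be solutions in $C([0,T];H^3)$ with the same data, and put $\tilde u=u_1-u_2$, $\tilde\theta=\theta_1-\theta_2$. Then
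\begin{align*}
\frac12\frac d{dt}\big(\|\tilde u\|_2^2+\|\tilde\theta\|_2^2\big)+\mu_*\|\nabla\tilde u\|_2^2&\le\|\nabla u_2\|_\infty\|\tilde u\|_2^2+\big(1+\|\nabla\theta_2\|_\infty\big)\|\tilde u\|_2\|\tilde\theta\|_2\\
&\quad+C\|\nabla u_2\|_\infty\|\tilde\theta\|_2\|\nabla\tilde u\|_2.
\end{align*}
The inequalities of Young and Gronwall give $\tilde u=0$ and $\tilde\theta=0$.

Now let $T^*$ be the maximal time of existence of the solution from Proposition \ref{local}, and suppose that $T^*<\infty$. Theorem \ref{full} applies on $[0,T]$ for every $T<T^*$, with a constant independent of $T$. Restarting the solution at a time close to $T^*$ extends it beyond $T^*$, which is a contradiction. So the solution is global, and Theorem \ref{full} gives the stated bound.

If the data lie in every $H^s$, then by uniqueness the solution lies in $C([0,\infty);H^s)$ for every $s$. After applying $\PP$ to the momentum equation, the system expresses each time derivative of $(u,\theta)$ through lower order time derivatives. By induction, all of them lie in the same spaces, and the solution is smooth.
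\end{proof}

\section{Appendix}

We prove the three estimates which were postponed in Section 2.

\begin{proof}[Proof of Proposition \ref{meyers}]
Write $m=m_0(1-b)$ with $m_0=\frac{K+1}2$, so that $|b|\le\frac{K-1}{K+1}$. For $w\in H^2_\sigma$,
$$Dw=\frac1{m_0}\Pi(mDw)+\Pi(b\,Dw).$$
Since $Dw\in L^p$, the hypothesis allows us to absorb the last term in $L^p$. This proves the first assertion. For fixed $p$ the hypothesis holds when $K$ is close to $1$. Finally, $\|\Pi\|_{L^2\to L^2}=1$, so the Riesz-Thorin theorem gives
$$\|\Pi\|_{L^p\to L^p}\le\|\Pi\|_{L^4\to L^4}^{2-\frac4p},\qquad 2\le p\le4.$$
The right side tends to $1$ as $p\to2$. So for fixed $K$ the hypothesis holds when $p$ is close to $2$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{smoothing}]
The function $\theta_k=\Delta_k\theta$ solves
$$\partial_t\theta_k+u\cdot\nabla\theta_k+\Lambda^\alpha\theta_k=f_k,\qquad f_k=u\cdot\nabla\theta_k-\Delta_k\dive(u\theta).$$
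Since $\dive u=0$, we have $\int\nabla\varphi_k(h)\cdot(u(x)-u(x-h))\,dh=0$. Therefore
$$f_k(x)=\int\nabla\varphi_k(h)\cdot\big(u(x)-u(x-h)\big)\big(\theta(x-h)-\theta(x)\big)\,dh,$$
and
$$\|f_k\|_q\le2\|\nabla u\|_q\|\theta\|_{C^r}\int|\nabla\varphi_k(h)|\,|h|^{1+r}\,dh\le C2^{-kr}\|\nabla u\|_q\|\theta\|_{C^r}.$$
The Bernstein inequality of Chen, Miao, and Zhang \cite{CMZ} states that, for $0<\alpha<2$ and $2\le q<\infty$,
$$\int|\theta_k|^{q-2}\theta_k\,\Lambda^\alpha\theta_k\ge c\,2^{k\alpha}\|\theta_k\|_q^q.$$
Testing the equation with $|\theta_k|^{q-2}\theta_k$ thus gives $\frac d{dt}\|\theta_k\|_q+c2^{k\alpha}\|\theta_k\|_q\le\|f_k\|_q$. Integration in time completes the proof.
\end{proof}

\begin{proof}[Proof of Proposition \ref{material}]
With the unitary Fourier transform,
$$F_R=\int a_R(\xi)|\hat\theta|^2\,d\xi,\qquad a_R(\xi)=2\int k_R(h)(1-\cos\xi\cdot h)\,dh.$$
We have $0\le a_R(\xi)\le C\min\{|\xi|^\alpha,R^{2-\alpha}|\xi|^2\}$, which gives the first assertion. Restricting the integral to $|h|\le1/|\xi|$ shows that $a_R(\xi)\ge c|\xi|^\alpha$ for $|\xi|\ge1/R$.

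We differentiate $F_R$ and integrate by parts in the transport term. There is no contribution from the diagonal, because $u$ is Lipschitz, $\theta\in H^1$, and $\alpha<2$. We find
$$\frac d{dt}F_R+2\int a_R|\xi|^\alpha|\hat\theta|^2\,d\xi=\iint\big(u(x)-u(y)\big)\cdot\nabla k_R(x-y)\,|\theta(x)-\theta(y)|^2\,dx\,dy.$$
Here $|\nabla k_R(h)|\le C|h|^{-3-\alpha}$ uniformly in $R$. With $\mathcal M$ the Hardy-Littlewood maximal operator, we also have the classical inequality
$$|u(x)-u(y)|\le C|x-y|\big(\mathcal M|\nabla u|(x)+\mathcal M|\nabla u|(y)\big).$$
By symmetry in $x$ and $y$ and the maximal theorem, the double integral is at most $C\|\nabla u\|_2\|\Gamma\|_2$, where
$$\Gamma(x)=\int\frac{|\theta(x)-\theta(y)|^2}{|x-y|^{2+\alpha}}\,dy=C(\alpha)\big(2\theta\Lambda^\alpha\theta-\Lambda^\alpha(\theta^2)\big)(x).$$
The product estimate $\|\Lambda^\alpha(\theta^2)\|_2\le C\|\theta\|_\infty\|\Lambda^\alpha\theta\|_2$ (see \cite[Chapter 2]{BCD}) gives $\|\Gamma\|_2\le C\|\theta\|_\infty\|\Lambda^\alpha\theta\|_2$. Hence
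$$\frac d{dt}F_R+2c\|\Lambda^\alpha\theta\|_2^2\le C\|\theta\|_\infty\|\nabla u\|_2\|\Lambda^\alpha\theta\|_2+2c\int_{|\xi|\le1/R}|\xi|^{2\alpha}|\hat\theta|^2\,d\xi,$$
and Young's inequality gives the result.
\end{proof}

\end{document}
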